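\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\half}{\frac12}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Forward-Backward Gaussian Variational Inference\\ via a Single Matrix Inequality}
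\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward-Backward Gaussian Variational Inference (FB--GVI) fits a Gaussian to a target distribution by alternating a gradient step and a proximal step in the Bures--Wasserstein space. Diao, Balasubramanian, Chewi and Salim proved its convergence for log-smooth, log-concave targets, with exact or stochastic gradients, and gave a stationarity guarantee without log-concavity. We give a short, self-contained proof of these results, with equal or smaller constants. It rests on one matrix inequality: at an iterate of the algorithm, the entropy satisfies the subgradient inequality along every linear coupling, up to a multiple of the excess transport cost of that coupling. The Euclidean analysis of the proximal gradient method absorbs this error exactly. No generalized geodesics, Otto calculus, Opial property or Brascamp--Lieb inequality are needed.
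\end{abstract}

\section{Introduction}

Gaussian variational inference (VI) replaces a target $\pi\propto\exp(-V)$ on $\RR^d$ by a solution of
\begin{equation}\label{eq:problem}
\min_{\mu\in\BW(\RR^d)}\KL(\mu\,\|\,\pi)\,,
\end{equation}
where $\BW(\RR^d)$ is the Bures--Wasserstein (BW) space of non-degenerate Gaussians with the Wasserstein distance $W_2$. The objective is a potential energy plus an entropy. The FB--GVI algorithm of \citet{diao} takes an explicit step on the first term and a proximal, or JKO, step on the second. Their main result is that this algorithm and its stochastic version converge at the rates familiar from Euclidean optimization. It is stated as six theorems, which share a one-step inequality.

Their proof uses a good deal of Wasserstein geometry. The one-step inequality couples five random variables by means of Brenier's theorem, so that convexity of the entropy along generalized geodesics can be applied. Convergence of the iterates goes through a fixed-point theorem of \citet{naldi}, with a non-expansiveness hypothesis whose verification is omitted. The stationarity guarantee needs an invariant range for the eigenvalues of the iterates, geodesic smoothness of the entropy on that range, and a Lipschitz estimate for its gradient. The stochastic rates use the Brascamp--Lieb inequality.

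We show that these tools can all be dropped. Write a Gaussian as the law of $m+AZ$, with $Z$ standard normal and $A$ an \emph{arbitrary} invertible matrix. Then FB--GVI is a Euclidean forward-backward iteration in $(m,A)$. The only obstacle to the usual analysis is that the entropy $-\log|\det A|$ is not convex. But that analysis proves more than we need, since it controls a Euclidean distance, which is larger than $W_2$. Our main observation is that the surplus pays for the lack of convexity.

The \textbf{contributions} of this paper are the following.
\begin{itemize}
\item We prove an inequality for the entropy along arbitrary linear couplings (Lemma~\ref{lem:entropy}), from a singular value decomposition and the bounds $2ab\le a^2+b^2$ and $1+\log s\le s$. It gives the one-step inequality with a single optimal coupling.
\item We deduce all six theorems of \citet{diao}. The stationarity guarantee needs no separate theory: it follows from the one-step inequality with a suitable comparison point.
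\item As a by-product, we show that Stochastic FB--GVI admits step sizes that do not depend on the condition number (Theorem~\ref{thm:large}). The six theorems do not rely on this result.
\end{itemize}
The proofs use linear algebra, Taylor's formula and Gaussian integration by parts. They quote no result from \citet{diao} or from optimal transport.

Section~\ref{sec:background} fixes notation and recalls the Euclidean argument. Sections~\ref{sec:bw} and~\ref{sec:algorithm} express the objective and the algorithm in the coordinates $(m,A)$. Section~\ref{sec:convergence} states the convergence results, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Notation}

We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the Euclidean inner product and norm on vectors, on matrices (the Frobenius norm), and on pairs in $\RR^d\times\RR^{d\times d}$. The sum of the singular values of $M$ is $\norm{M}_*$, and $A^{-\T}=(A^{-1})^\T$. We abbreviate singular value decomposition to SVD. The squared distance $W_2^2(\mu,\nu)$ is the infimum of $\EE\norm{X-Y}^2$ over all couplings of $X\sim\mu$ and $Y\sim\nu$.

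Throughout, $V$ is $\beta$-smooth: it is $C^2$ and $-\beta I\preceq\nabla^2V\preceq\beta I$, where $\beta>0$. For $\alpha\in\RR$, it is $\alpha$-convex if $\nabla^2V\succeq\alpha I$. This always holds with $\alpha=-\beta$. The cases $\alpha=0$ and $\alpha>0$ are called convex and $\alpha$-strongly convex.

\subsection{The forward-backward argument over a Euclidean space}\label{sec:euclid}

A forward-backward step for $f+h$ moves from $x$ to a point $x_+$ satisfying $x_+=x-\eta\,(\nabla f(x)+\nabla h(x_+))$. To compare $x_+$ with a point $z$, the standard argument \citep[e.g.,][]{beck} adds two Taylor bounds for $f$ to the subgradient inequality for $h$ at $x_+$, and uses the identity
\begin{equation}\label{eq:square}
2\,\ip{x-x_+}{x_+-z}+\norm{x_+-z}^2=\norm{x-z}^2-\norm{x_+-x}^2\,.
\end{equation}
The outcome is an upper bound on $\norm{x_+-z}^2+2\eta\,[(f+h)(x_+)-(f+h)(z)]$. Suppose that we only want this bound with a smaller number $W^2$ in place of $\norm{x_+-z}^2$. Then the subgradient inequality is allowed to fail by $\frac1{2\eta}(\norm{x_+-z}^2-W^2)$. We will see that the entropy stays within this allowance.

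\section{The Bures--Wasserstein space in factor coordinates}\label{sec:bw}

\subsection{Geometry of lifts}

Fix $Z\sim\mN(0,I)$. We call $x=(m,A)\in\RR^d\times\RR^{d\times d}$ a \emph{lift} of $\mN(m,AA^\T)$, which is the law of $m+AZ$. Two lifts $x=(m,A)$ and $z=(n,C)$ define the \emph{linear coupling} $(m+AZ,n+CZ)$, and
\begin{equation}\label{eq:isometry}
\EE\,\ip{m+AZ}{n+CZ}=\ip{x}{z}\,.
\end{equation}
The cost of this coupling is therefore $\norm{x-z}^2$. The classical formula for the distance between Gaussians \citep{olkin,bhatia} gives its excess over the optimal cost.

\begin{lemma}[Excess cost]\label{lem:distance}
Let $x=(m,A)$ and $z=(n,C)$ be lifts of $\mu,\nu\in\BW(\RR^d)$. Then,
\begin{equation}\label{eq:excess}
\norm{x-z}^2-W_2^2(\mu,\nu)=2\,\bigl(\norm{A^\T C}_*-\tr(A^\T C)\bigr)\ge0\,.
\end{equation}
Given $x$, the lift $z$ of $\nu$ can be chosen so that $\norm{x-z}=W_2(\mu,\nu)$.
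\end{lemma}
\begin{proof}
See Appendix~\ref{app:distance}.
\end{proof}

\subsection{The objective in terms of lifts}

Up to an additive constant, the objective in~\eqref{eq:problem} is $\mF=\mV+\mH$, where $\mV(\mu)=\int V\,\mathrm{d}\mu$ and $\mH(\mu)=\int\log\mu\,\mathrm{d}\mu$. For any lift $x=(m,A)$ of $\mu\in\BW(\RR^d)$,
\[
\mV(\mu)=f(x)\coloneqq\EE\,V(m+AZ)\,,\qquad
\mH(\mu)=h(x)\coloneqq-\log|\det A|+c_d\,,
\]
where $c_d$ depends only on $d$.

\subsubsection{The potential}

Put $b_\mu\coloneqq\EE_\mu\nabla V$ and $S_\mu\coloneqq\EE_\mu\nabla^2V$. It is known that $f$ inherits the convexity and smoothness of $V$ \citep{challis,domke}.

\begin{lemma}[Lifted potential]\label{lem:potential}
Suppose that $V$ is $\alpha$-convex and $\beta$-smooth. Then $\nabla f$ is $\beta$-Lipschitz, and for all $x,z$,
\begin{equation}\label{eq:taylor}
\frac\alpha2\,\norm{z-x}^2\le f(z)-f(x)-\ip{\nabla f(x)}{z-x}\le\frac\beta2\,\norm{z-x}^2\,.
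\end{equation}
If $x=(m,A)$ is a lift of $\mu$, then $\nabla f(x)=(b_\mu,S_\mu A)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:potential}.
\end{proof}

\subsubsection{The entropy}

The gradient of $h$ is $\nabla h(x)=(0,-A^{-\T})$. The next lemma is the inequality of the title.

\begin{lemma}[Convexity up to the excess cost]\label{lem:entropy}
Let $\mu,\nu\in\BW(\RR^d)$ and $\eta>0$, and suppose that the covariance $\Sigma$ of $\mu$ satisfies $\Sigma\succeq\eta I$. Then, for all lifts $x$ of $\mu$ and $z$ of $\nu$,
\begin{equation}\label{eq:key}
h(x)-h(z)\le\ip{\nabla h(x)}{x-z}+\frac1{2\eta}\,\bigl(\norm{x-z}^2-W_2^2(\mu,\nu)\bigr)\,.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

For an optimal coupling the last term vanishes, and~\eqref{eq:key} is the geodesic convexity of the entropy. The lemma is useful because it assumes no relation between $x$ and $z$. We never have to check that a step of the algorithm is an optimal transport map, or to change the coupling in the middle of a step.

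\section{(Stochastic) FB--GVI in factor coordinates}\label{sec:algorithm}

\subsection{Revisiting the first-order condition}

Let $x=(m,A)$ be a lift of $\mu=\mN(m,\Sigma)\in\BW(\RR^d)$. Since $A^{-\T}=\Sigma^{-1}A$,
\begin{equation}\label{eq:gradient}
\nabla(f+h)(x)=(b_\mu,G_\mu A)\,,\qquad G_\mu\coloneqq S_\mu-\Sigma^{-1}\,.
\end{equation}
The BW gradient $\nabla_{\BW}\mF(\mu)$ is defined as the affine map that represents, in $L^2(\mu)$, the derivative of $\mF$ along affine perturbations of the identity. Such perturbations move $x$ along straight lines. By~\eqref{eq:isometry} and~\eqref{eq:gradient}, the BW gradient is thus $\xi\mapsto b_\mu+G_\mu(\xi-m)$, and its $L^2(\mu)$ norm is
\begin{equation}\label{eq:gradnorm}
\norm{\nabla_{\BW}\mF(\mu)}_\mu=\norm{\nabla(f+h)(x)}\,.
\end{equation}

Following \citet{diao}, we fix a solution $\hat\pi=\mN(\hat m,\hat\Sigma)$ of Problem~\eqref{eq:problem}. Put $\lambda\coloneqq\lambda_{\max}(\hat\Sigma)$. The gradient~\eqref{eq:gradient} vanishes at the lifts of $\hat\pi$, so
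\begin{equation}\label{eq:stationary}
S_{\hat\pi}=\hat\Sigma^{-1}\,.
\end{equation}
In particular $\beta\lambda\ge1$, and $\lambda\le1/\alpha$ if $V$ is $\alpha$-strongly convex.

\subsection{The algorithm}

Fix $\eta>0$ and $p_0\in\BW(\RR^d)$. At the iterate $p_k=\mN(m_k,\Sigma_k)$, FB--GVI uses $(b_k,S_k)=(b_{p_k},S_{p_k})$. Stochastic FB--GVI draws a fresh sample $\hat X_k\sim p_k$ and uses $(b_k,S_k)=(\nabla V(\hat X_k),\nabla^2V(\hat X_k))$. Both then set \citep[Algorithm~1]{diao}
\begin{equation}\label{eq:algorithm}
\begin{gathered}
m_{k+1}=m_k-\eta b_k\,,\qquad \Sigma_{k+\half}=(I-\eta S_k)\,\Sigma_k\,(I-\eta S_k)\,,\\
\Sigma_{k+1}=\tfrac12\,\Bigl(\Sigma_{k+\half}+2\eta I+\bigl[\Sigma_{k+\half}\,(\Sigma_{k+\half}+4\eta I)\bigr]^{1/2}\Bigr)\,.
\end{gathered}
\end{equation}
The last line is the formula of \citet{wibisono} for the JKO step of the entropy. We work directly with~\eqref{eq:algorithm}. Its variational meaning is not used, and is recovered in Remark~\ref{rem:jko}.

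\begin{lemma}[Lifted iteration]\label{lem:iteration}
For either algorithm and every $k\ge0$, we have $\Sigma_{k+1}\succeq\eta I$. Moreover, for each lift $x=(m_k,A)$ of $p_k$ there is a lift $x_+$ of $p_{k+1}$ such that
\begin{equation}\label{eq:lifted}
x_+=x-\eta\,\bigl(g+\nabla h(x_+)\bigr)\,,\qquad g\coloneqq(b_k,S_kA)\,.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:osi}.
\end{proof}

Thus the hypothesis of Lemma~\ref{lem:entropy} holds automatically after one step.

\section{Convergence theory}\label{sec:convergence}

Statements~\ref{lem:osi}--\ref{thm:stoch-sc} have the same numbers as their counterparts in the arXiv version of \citet{diao}. We abbreviate
\[
w_0\coloneqq W_2^2(p_0,\hat\pi)\,,\qquad\Delta\coloneqq\mF(p_0)-\mF(\hat\pi)\,,
\]
and, when $\alpha>0$, $\ell_\varepsilon\coloneqq\max\{1,\log(2\alpha w_0/\varepsilon^2)\}$. The conditional variance of the gradient estimate, measured in $L^2(p_k)$, is
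\[
\sigma_k^2\coloneqq\EE\bigl[\norm{b_k-b_{p_k}}^2+\norm{(S_k-S_{p_k})\,\Sigma_k^{1/2}}^2\bigm|p_k\bigr]\,.
\]
It is zero for FB--GVI.

\begin{lemma}[One-step inequality]\label{lem:osi}
Suppose that $V$ is $\alpha$-convex and $\beta$-smooth, with $\alpha\in\RR$. Let $0<\eta\le\frac1\beta$ if $\sigma_k=0$, and $0<\eta\le\frac1{2\beta}$ otherwise. Then, for every $\nu\in\BW(\RR^d)$,
\begin{equation}\label{eq:osi}
\EE\bigl[W_2^2(p_{k+1},\nu)+2\eta\,(\mF(p_{k+1})-\mF(\nu))\bigm|p_k\bigr]\le(1-\alpha\eta)\,W_2^2(p_k,\nu)+2\eta^2\sigma_k^2\,.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:osi}.
\end{proof}

\subsection{Convergence of FB--GVI}

Here $(p_k)$ is generated with exact gradients, $V$ is $\beta$-smooth, and $0<\eta\le1/\beta$.

\begin{theorem}[Convex case]\label{thm:convex}
If $V$ is convex, then for all $N\ge1$,
\[
\mF(p_N)-\mF(\hat\pi)\le\frac{w_0}{2\eta N}\,.
\]
In particular, the gap is at most $\varepsilon^2$ when $\eta=1/\beta$ and $N\ge\beta w_0/(2\varepsilon^2)$.
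\end{theorem}

\begin{theorem}[Asymptotic convergence]\label{thm:asymptotic}
If $V$ is convex, then $(p_k)$ converges in $W_2$ to a solution of Problem~\eqref{eq:problem}.
\end{theorem}

\begin{theorem}[Strongly convex case]\label{thm:sc}
If $V$ is $\alpha$-strongly convex, then for all $N\ge0$,
\[
W_2^2(p_N,\hat\pi)\le e^{-\alpha\eta N}\,w_0\,.
\]
In particular, if $\eta=1/\beta$ and $N\ge\frac\beta\alpha\,\ell_\varepsilon$, then $\alpha\,W_2^2(p_N,\hat\pi)\le\varepsilon^2$ and $\mF(p_{2N})-\mF(\hat\pi)\le\varepsilon^2$.
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{thm:convex}--\ref{thm:sc}]
See Appendix~\ref{app:convex}.
\end{proof}

These are the rates of \citet{diao}, with the logarithm written in the scale-invariant form used in their proof. Theorem~\ref{thm:asymptotic} also covers the endpoint $\eta=1/\beta$, which they exclude.

\begin{theorem}[Non-convex case]\label{thm:nonconvex}
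Let $N\ge2$, or let $N=1$ and $\Sigma_0\succeq\eta I$. Then, with no convexity assumption,
\[
\min_{0\le k\le N-1}\norm{\nabla_{\BW}\mF(p_k)}_{p_k}^2\le\frac{20\,\Delta}{\eta N}\,.
\]
In particular, the minimum is at most $\varepsilon^2$ if also $\eta=1/\beta$ and $N\ge20\beta\Delta/\varepsilon^2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:nonconvex}.
\end{proof}

The constant in \citet{diao} is $150$. Their statement has no condition on $\Sigma_0$, but their proof uses $\Sigma_0\succeq\beta^{-1}I$ for every $N$, through their Corollary~D.2. Some condition is necessary for $N=1$. Indeed, take $d=\beta=\eta=1$, $V(\xi)=\xi^2/2$ and $p_0=\mN(0,s^2)$. The squared gradient norm is $(s-1/s)^2$ and $\Delta=(s^2-1)/2-\log s$, so their ratio is unbounded as $s\to0$.

\subsection{Convergence of Stochastic FB--GVI}

Here $(p_k)$ is generated with stochastic gradients, and $V$ is again $\beta$-smooth.

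\begin{lemma}[Variance bound]\label{lem:variance}
If $V$ is convex and $\tau_k\coloneqq\tr(S_{p_k}\Sigma_k)$, then
\[
\sigma_k^2\le2\beta\tau_k\le4\beta d+4\beta^3\lambda\,W_2^2(p_k,\hat\pi)\,.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:variance}.
\end{proof}

\begin{theorem}[Convex case, stochastic gradients]\label{thm:stoch-convex}
If $V$ is convex and $0<\eta\le\frac1{2\beta}$, then for all $N\ge1$,
\[
\EE\Bigl[\min_{1\le k\le N}\mF(p_k)\Bigr]-\mF(\hat\pi)\le\frac{w_0}{2\eta N}+4\beta^3\lambda\eta\,w_0+4\beta\eta d\,.
\]
In particular, the left side is at most $\varepsilon^2$ when $\varepsilon^2\le4d$,
\[
\eta=\frac{\varepsilon^2}{8\,(\beta^3\lambda w_0+\beta d)}\,,\qquad\text{and}\qquad N\ge\frac{8w_0\,(\beta^3\lambda w_0+\beta d)}{\varepsilon^4}\,.
\]
\end{theorem}

\begin{theorem}[Strongly convex case, stochastic gradients]\label{thm:stoch-sc}
If $V$ is $\alpha$-strongly convex and $0<\eta\le\frac{\alpha^2}{16\beta^3}$, then for all $N\ge0$,
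\[
\EE\,W_2^2(p_N,\hat\pi)\le e^{-\alpha\eta N/2}\,w_0+\frac{16\beta\eta d}{\alpha}\,.
\]
In particular, if $\varepsilon^2\le2d\alpha^2/\beta^2$, $\eta=\frac{\varepsilon^2}{32\beta d}$ and $N\ge\frac{64\beta d}{\alpha\varepsilon^2}\,\ell_\varepsilon$, then
\[
\alpha\,\EE\,W_2^2(p_N,\hat\pi)\le\varepsilon^2\qquad\text{and}\qquad\EE\Bigl[\min_{1\le k\le2N}\mF(p_k)\Bigr]-\mF(\hat\pi)\le\varepsilon^2\,.
\]
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{thm:stoch-convex} and~\ref{thm:stoch-sc}]
See Appendix~\ref{app:stochastic}.
\end{proof}

In \citet{diao}, the three coefficients $\frac12,4,4$ of Theorem~\ref{thm:stoch-convex} are $2,48,12$, and the two constants $16$ of Theorem~\ref{thm:stoch-sc} are $48$ and $24$. This completes the list of their convergence results.

We add one statement that is not in their paper. The quantity $\tau_k$ that bounds the variance also measures how much the forward step shrinks $\tr\Sigma_k$. The variances can therefore be telescoped instead of being bounded one at a time.

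\begin{theorem}[Large step sizes]\label{thm:large}
Suppose that $V$ is $\alpha$-convex with $\alpha\ge0$ and that $0<\eta\le\frac1{2\beta}$. Put $\Phi_0\coloneqq w_0+8\beta\eta\tr\Sigma_0$. Then, for all $N\ge1$,
\[
\frac1N\sum_{k=1}^N\EE\,\mF(p_k)-\mF(\hat\pi)\le\frac{\Phi_0}{2\eta N}+8\beta\eta d\,.
\]
If $\alpha>0$, then also $\EE\,W_2^2(p_N,\hat\pi)\le e^{-\alpha\eta N}\,\Phi_0+16\beta\eta d/\alpha$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

At the price of replacing $w_0$ by $\Phi_0$, this removes $\lambda$ from the convex bound and the condition number from the step size restriction.

\section{Related works}\label{sec:related}

\paragraph{Analyses of FB--GVI.}
The algorithm, the six theorems and the plan of organizing them around a one-step inequality are due to \citet{diao}, who build on \citet{lambert}. We also follow them in bounding the variance by a multiple of $\beta\tau_k$ and expanding $\tau_k$ around $\hat\pi$, and in restarting at time $N$ to bound the objective gap, an idea they attribute to \citet{durmus}. Later work improves the stochastic bounds. \citet{luu} add a control variate. \citet{kim26} allow step sizes of order $\alpha/\beta^2$ in the strongly convex case, and use a decreasing schedule to remove the logarithm from the leading term. To our knowledge, the range $\eta\le1/(2\beta)$ of Theorem~\ref{thm:large} is new in that case. Its proof adapts the second-moment drift computation familiar from Langevin dynamics.

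\paragraph{Proximal methods over the Wasserstein space.}
The three-point inequality for the JKO operator is proved by \citet[Theorem~4.1.2 and Lemma~9.2.7]{ags} using generalized geodesics. \citet{salim} obtain a one-step inequality for the forward-backward scheme from the same notion of convexity. \citet{dimarino} refine it and prove weak convergence of the iterates, building on the Opial property of \citet{naldi}. These results concern general measures, which our argument does not. Lemma~\ref{lem:entropy} is a reformulation of the Gaussian case of the three-point inequality (see Remark~\ref{rem:jko}), and for $\Sigma=\eta I$ it is the transport inequality of \citet{talagrand} between Gaussians. Our contribution is the form~\eqref{eq:key}, in which no intermediate measure appears, and its direct proof.

\paragraph{Euclidean parametrizations.}
The description of the BW space as a quotient of a matrix space is classical \citep{takatsu,bhatia}. \citet{yi} use it to identify the BW gradient flow with a Euclidean flow of the factor, and Lemma~\ref{lem:iteration} is a discrete counterpart of this fact. Proximal methods on triangular or symmetric factors are studied by \citet{domke}, \citet{domke23} and \citet{kim23}, and are accelerated by \citet{park} and \citet{nylof}. Their proximal steps use the same scalar map as our proof of Lemma~\ref{lem:iteration}. On their cones of factors the entropy is convex, so Euclidean theory applies directly. However, the gradient $S_kA$ must be projected onto the triangular or symmetric matrices, and the resulting iterates are in general not those of FB--GVI.

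\paragraph{Euclidean optimization.}
The deductions from the one-step inequality are standard in kind. Theorem~\ref{thm:asymptotic} uses Fej\'er monotonicity in finite dimension \citep{bauschke}. The proof of Theorem~\ref{thm:nonconvex} compares a forward-backward step with the Moreau envelope of the objective, in the spirit of \citet{nesterov} and \citet{davis}.

\section{Conclusion}\label{sec:conclusion}

The convergence theory of FB--GVI reduces to the Euclidean proximal gradient argument and Lemma~\ref{lem:entropy}. The backward step enforces $\Sigma\succeq\eta I$, and under this condition the non-convexity of the entropy along a linear coupling is covered by the excess cost of that coupling. It would be interesting to know which other variational families admit an equally direct inequality.

\appendix

\section{Inequalities for the distance, the potential and the entropy}

\subsection{Proof of Lemma~\ref{lem:distance}}\label{app:distance}

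Take an SVD $A^\T C=UDQ^\T=\sum_is_i\,u_iq_i^\T$. Since $A$ and $C$ are invertible, every coupling of $\mu$ and $\nu$ has the form $(m+AZ,n+CZ')$, where $Z$ and $Z'$ are each standard normal. Its cost is
\[
\norm{m-n}^2+\norm A^2+\norm C^2-2\sum_is_i\,\EE\bigl[\ip{u_i}{Z}\,\ip{q_i}{Z'}\bigr]\,.
\]
By Cauchy--Schwarz the sum is at most $\sum_is_i=\norm{A^\T C}_*$. Equality holds for $Z'=QU^\T Z$, which is the linear coupling of $x$ with the lift $(n,CQU^\T)$. For $Z'=Z$, the sum is $\tr(A^\T C)$ and the cost is $\norm{x-z}^2$. \qed

\subsection{Proof of Lemma~\ref{lem:potential}}\label{app:potential}

Let $x=(m,A)$, and let $\mu$ be the law of $X=m+AZ$. Gaussian integration by parts gives $\EE[\nabla V(X)\,Z^\T]=S_\mu A$. Hence, for every $(u,B)\in\RR^d\times\RR^{d\times d}$,
\begin{equation}\label{eq:stein}
\EE\,\ip{\nabla V(X)}{u+BZ}=\ip{(b_\mu,S_\mu A)}{(u,B)}\,.
\end{equation}
For $z=(n,C)$ and $Y=n+CZ$, Taylor's formula places $V(Y)-V(X)-\ip{\nabla V(X)}{Y-X}$ between $\frac\alpha2\norm{Y-X}^2$ and $\frac\beta2\norm{Y-X}^2$. Taking expectations identifies $\nabla f(x)=(b_\mu,S_\mu A)$ and proves~\eqref{eq:taylor}. Finally, \eqref{eq:stein}, \eqref{eq:isometry} and Cauchy--Schwarz give
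\[
\norm{\nabla f(x)-\nabla f(z)}^2\le\EE\,\norm{\nabla V(X)-\nabla V(Y)}^2\le\beta^2\,\norm{x-z}^2\,,
\]
which is the Lipschitz bound. \qed

\subsection{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

Write $x=(m,A)$ and $z=(n,C)$. Split an SVD $M\coloneqq A^\T C=UDQ^\T$ evenly, by setting $K_1=UD^{1/2}$ and $K_2=QD^{1/2}$. Then
\[
M=K_1K_2^\T\,,\qquad\norm{K_i}^2=\norm M_*\,,\qquad(\det K_i)^2=|\det M|\,.
\]
The matrix $P\coloneqq I-\eta\,A^{-1}A^{-\T}$ is positive semidefinite, because $A^\T A$ has the same eigenvalues as $AA^\T\succeq\eta I$. Therefore,
\[
\tr M-\eta\tr(A^{-1}C)=\ip{K_2}{PK_1}\le\half\sum_{i=1}^2\ip{K_i}{PK_i}=\norm M_*-\frac\eta2\sum_{i=1}^2\norm{A^{-\T}K_i}^2\,.
\]
Applying $s\ge1+\log s$ to the squared singular values of $A^{-\T}K_i$ gives
\[
\norm{A^{-\T}K_i}^2\ge d+\log\frac{|\det M|}{(\det A)^2}=d+h(x)-h(z)\,.
\]
Together, the last two displays yield
\[
h(x)-h(z)\le\bigl(\tr(A^{-1}C)-d\bigr)+\frac1\eta\,\bigl(\norm M_*-\tr M\bigr)\,.
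\]
The first bracket is $\ip{\nabla h(x)}{x-z}$, and the second is half of the excess cost~\eqref{eq:excess}. \qed

\section{Proof of the one-step inequality}\label{app:osi}

\begin{proof}[Proof of Lemma~\ref{lem:iteration}]
Take an SVD $(I-\eta S_k)A=U\diag(s_i)\,Q^\T$, in which some $s_i$ may be zero. Thus $\Sigma_{k+\half}=U\diag(s_i^2)\,U^\T$. The numbers $r_i\coloneqq\half\bigl(s_i+\sqrt{s_i^2+4\eta}\,\bigr)$ satisfy
\[
r_i^2=\half\Bigl(s_i^2+2\eta+\sqrt{s_i^2\,(s_i^2+4\eta)}\Bigr)\ge\eta\,,\qquad r_i-\frac\eta{r_i}=s_i\,.
\]
Put $A_+\coloneqq U\diag(r_i)\,Q^\T$. The first relation says that $A_+A_+^\T=\Sigma_{k+1}\succeq\eta I$. The second says that
\begin{equation}\label{eq:factor}
A_+-\eta A_+^{-\T}=A-\eta S_kA\,,
\end{equation}
which is~\eqref{eq:lifted} for $x_+=(m_{k+1},A_+)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osi}]
Condition on $p_k$. Fix lifts $x$ of $p_k$ and $z$ of $\nu$ with $\norm{x-z}=W_2(p_k,\nu)$, and take $g$ and $x_+$ from Lemma~\ref{lem:iteration}. The error $e\coloneqq g-\nabla f(x)$ has mean zero, and $\EE\norm e^2=\sigma_k^2$. By the two sides of~\eqref{eq:taylor}, and by Lemma~\ref{lem:entropy} at $x_+$,
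\begin{align*}
f(x_+)-f(z)&\le\ip{\nabla f(x)}{x_+-z}+\frac\beta2\,\norm{x_+-x}^2-\frac\alpha2\,\norm{x-z}^2\,,\\
h(x_+)-h(z)&\le\ip{\nabla h(x_+)}{x_+-z}+\frac1{2\eta}\,\bigl(\norm{x_+-z}^2-W_2^2(p_{k+1},\nu)\bigr)\,.
\end{align*}
Add these and multiply by $2\eta$. Since $\eta\,(\nabla f(x)+\nabla h(x_+))=x-x_+-\eta e$, identity~\eqref{eq:square} gives
\[
W_2^2(p_{k+1},\nu)+2\eta\,(\mF(p_{k+1})-\mF(\nu))\le(1-\alpha\eta)\,\norm{x-z}^2-(1-\beta\eta)\,\norm{x_+-x}^2-2\eta\,\ip{e}{x_+-z}\,.
\]
If $e=0$ and $\beta\eta\le1$, this proves~\eqref{eq:osi}. Otherwise $1-\beta\eta\ge\half$, and we use
\[
-2\eta\,\ip{e}{x_+-z}\le\half\,\norm{x_+-x}^2+2\eta^2\,\norm e^2-2\eta\,\ip{e}{x-z}\,.
\]
On the right, the first term is absorbed, the second has mean $2\eta^2\sigma_k^2$, and the third has mean zero.
\end{proof}

\begin{remark}[The JKO step]\label{rem:jko}
This remark is not used elsewhere. The point $y=x_++\eta\nabla h(x_+)$ is a lift of $p_{k+\half}\coloneqq\mN(m_{k+1},\Sigma_{k+\half})$. By~\eqref{eq:square} with $y$ in place of $x$, Lemma~\ref{lem:entropy} at $x_+$ reads
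\[
2\eta\,\mH(p_{k+1})+\norm{y-x_+}^2+W_2^2(p_{k+1},\nu)\le2\eta\,\mH(\nu)+\norm{y-z}^2\,.
\]
We have $\norm{y-x_+}\ge W_2(p_{k+\half},p_{k+1})$. The minimum of $\norm{y-z}$ over the lifts $z$ of $\nu$ is $W_2(p_{k+\half},\nu)$, by Lemma~\ref{lem:distance} and, if $\Sigma_{k+\half}$ is singular, by continuity in $y$. This gives the three-point inequality. In particular, $p_{k+1}$ is the unique minimizer of $2\eta\,\mH+W_2^2(p_{k+\half},\cdot)$ over $\BW(\RR^d)$.
\end{remark}

\section{Proofs of the convergence rates for exact gradients}

In the remaining proofs we write
\[
w_k\coloneqq\EE\,W_2^2(p_k,\hat\pi)\ge0\,,\qquad\delta_k\coloneqq\EE\,\mF(p_k)-\mF(\hat\pi)\ge0\,.
\]
For FB--GVI there is no randomness. Lemma~\ref{lem:osi} with $\nu=p_k$ and with $\nu=\hat\pi$ gives
\begin{equation}\label{eq:det}
\delta_{k+1}\le\delta_k\,,\qquad w_{k+1}+2\eta\,\delta_{k+1}\le(1-\alpha\eta)\,w_k\,.
\end{equation}
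The first inequality needs no convexity, since we may take $\alpha=-\beta$.

\subsection{Proof of Theorems~\ref{thm:convex}--\ref{thm:sc}}\label{app:convex}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Summing~\eqref{eq:det} with $\alpha=0$ gives $2\eta N\delta_N\le2\eta\sum_{k=1}^N\delta_k\le w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The lifts $(m_k,\Sigma_k^{1/2})$ are bounded because $w_k\le w_0$, and $\Sigma_k\succeq\eta I$ for $k\ge1$. So a subsequence converges to a lift of some $\pi_\star\in\BW(\RR^d)$. Since $f+h$ is continuous there and $\delta_k\to0$, the measure $\pi_\star$ is a minimizer. By~\eqref{eq:det} with $\pi_\star$ in place of $\hat\pi$, the sequence $W_2(p_k,\pi_\star)$ is non-increasing. It tends to zero along the subsequence, and hence it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
By~\eqref{eq:det}, $w_N\le(1-\alpha\eta)^Nw_0\le e^{-\alpha\eta N}w_0$. Theorem~\ref{thm:convex}, started from $p_N$, gives $\delta_{2N}\le w_N/(2\eta N)$. If $\alpha\eta N\ge\ell_\varepsilon$, these bounds give $\alpha w_N\le\varepsilon^2$ and $\delta_{2N}\le\varepsilon^2$.
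\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonconvex}}\label{app:nonconvex}

We compare $p_{k+1}$ with a short explicit gradient step from $p_k$. Suppose that $\Sigma_k\succeq\eta I$. Let $x=(m_k,A)$ be a lift of $p_k$, and put
\[
G\coloneqq G_{p_k}\,,\qquad v\coloneqq\nabla(f+h)(x)=(b_{p_k},GA)\,,\qquad t\coloneqq\eta/5\,,\qquad z\coloneqq x-tv\,.
\]
The matrix part of $z$ is $(I-tG)A$, and $tG\preceq t\beta I\preceq I/5$. So $z$ is a lift of some $\nu\in\BW(\RR^d)$. Apply the bound $-\log(1-s)\le s+s^2$, valid for all $s\le\half$, to the eigenvalues of $tG$. Since $\eta\norm G^2\le\norm{GA}^2\le\norm v^2$,
\[
h(z)-h(x)=-\log\det(I-tG)\le t\tr G+t^2\,\norm G^2\le\ip{\nabla h(x)}{z-x}+\frac{t^2}\eta\,\norm v^2\,.
\]
Adding the upper bound in~\eqref{eq:taylor}, with $\beta\le1/\eta$, gives
\[
\mF(\nu)-\mF(p_k)\le\Bigl(-t+\frac{3t^2}{2\eta}\Bigr)\,\norm v^2\,.
\]
Lemma~\ref{lem:osi} with $\alpha=-\beta$ gives $\mF(p_{k+1})-\mF(\nu)\le W_2^2(p_k,\nu)/\eta\le t^2\norm v^2/\eta$. We add these two bounds and use $-t+5t^2/(2\eta)=-\eta/10$. By~\eqref{eq:gradnorm},
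\begin{equation}\label{eq:descent}
\norm{\nabla_{\BW}\mF(p_k)}_{p_k}^2\le\frac{10}\eta\,(\delta_k-\delta_{k+1})\qquad\text{whenever }\Sigma_k\succeq\eta I\,.
\end{equation}
This settles the case $N=1$. By Lemma~\ref{lem:iteration}, inequality~\eqref{eq:descent} holds for every $k\ge1$, whatever $\Sigma_0$ is. For $N\ge2$, averaging it over $k=1,\dots,N-1$ bounds the minimum by $10\delta_1/(\eta(N-1))\le20\Delta/(\eta N)$. \qed

\section{Proofs of the convergence rates for stochastic gradients}

\subsection{Proof of Lemma~\ref{lem:variance}}\label{app:variance}

Condition on $p_k$. Let $x=(m,A)$ be a lift of $p_k$ and $X=m+AZ$, so that $\tau_k=\ip{S_{p_k}A}{A}$. A matrix $H$ with $0\preceq H\preceq\beta I$ satisfies $H^2\preceq\beta H$. We apply this to $\nabla^2V(X)$, and also to the average $H$ of $\nabla^2V$ over the segment $[m,X]$, for which $\nabla V(X)-\nabla V(m)=HAZ$. A variance is at most the second moment about any fixed point, so
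\begin{align*}
\sigma_k^2&\le\EE\,\norm{\nabla V(X)-\nabla V(m)}^2+\EE\,\norm{\nabla^2V(X)\,A}^2\\
&\le\beta\,\EE\,\ip{\nabla V(X)-\nabla V(m)}{AZ}+\beta\,\ip{S_{p_k}A}{A}=2\beta\tau_k\,,
\end{align*}
where the last step uses~\eqref{eq:stein}.

Next, let $z=(\hat m,C)$ be a lift of $\hat\pi$ with $\norm{x-z}=W\coloneqq W_2(p_k,\hat\pi)$. Then $\norm{A-C}\le W$, and $\norm{S_{p_k}A-S_{\hat\pi}C}\le\beta W$ because $\nabla f$ is $\beta$-Lipschitz. Also $\ip{S_{\hat\pi}C}{C}=d$ by~\eqref{eq:stationary}, while $\norm{S_{\hat\pi}C}\le\beta\norm C$ and $\norm C^2\le\lambda d$. Expanding $\ip{S_{p_k}A}{A}$ around $\ip{S_{\hat\pi}C}{C}$ gives
\[
\tau_k\le d+2\beta W\sqrt{\lambda d}+\beta W^2\le2d+2\beta^2\lambda W^2\,,
\]
where we used $\beta\lambda\ge1$. \qed

\subsection{Proof of Theorems~\ref{thm:stoch-convex} and~\ref{thm:stoch-sc}}\label{app:stochastic}

Lemmas~\ref{lem:osi} and~\ref{lem:variance} give
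\begin{equation}\label{eq:stoch}
w_{k+1}+2\eta\,\delta_{k+1}\le q\,w_k+8\beta\eta^2d\,,\qquad q\coloneqq1-\alpha\eta+8\beta^3\lambda\eta^2\,.
\end{equation}
By induction, all $w_k$ and $\delta_k$ are finite. The expectation of a minimum is at most the minimum of the expectations, so for the objective gaps it suffices to bound $\min_k\delta_k$.

\begin{proof}[Proof of Theorem~\ref{thm:stoch-convex}]
Take $\alpha=0$, so that $q>1$. Dividing~\eqref{eq:stoch} by $q^{k+1}$ and summing gives
\[
2\eta\sum_{k=1}^Nq^{-k}\,(\delta_k-4\beta\eta d)\le w_0\,.
\]
By Bernoulli's inequality,
\[
\Bigl(\sum_{k=1}^Nq^{-k}\Bigr)^{-1}=q-1+\frac{q-1}{q^N-1}\le8\beta^3\lambda\eta^2+\frac1N\,.
\]
Hence $\min_{1\le k\le N}\delta_k\le\frac{w_0}{2\eta N}+4\eta\,(\beta^3\lambda w_0+\beta d)$. For the stated $\eta$ and $N$, each of these two terms is at most $\varepsilon^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch-sc}]
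Since $\lambda\le1/\alpha$ and $\alpha\le\beta$, the step size condition gives $\eta\le\frac1{2\beta}$ and $q\le1-\alpha\eta/2$. Iterating~\eqref{eq:stoch} proves the bound on $w_N$. Summing~\eqref{eq:stoch} over $k=N,\dots,2N-1$ gives
\[
\min_{N<k\le2N}\delta_k\le\frac{w_N}{2\eta N}+4\beta\eta d\,.
\]
The stated parameters satisfy $\alpha\eta N\ge2\ell_\varepsilon$ and $16\beta\eta d=\varepsilon^2/2$. So $\alpha w_N\le\varepsilon^2$, and the right side above is at most $\varepsilon^2/4+\varepsilon^2/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}\label{app:large}

Take squared norms in~\eqref{eq:factor}. Since $\eta S_k^2\preceq\half S_k$,
\[
\tr\Sigma_{k+1}-2\eta d\le\norm{A_+-\eta A_+^{-\T}}^2=\norm{A-\eta S_kA}^2\le\tr\Sigma_k-\frac{3\eta}2\tr(S_k\Sigma_k)\,.
\]
Taking expectations and using $\tau_k\ge\alpha\tr\Sigma_k$ gives the first inequality below. The second is Lemma~\ref{lem:osi} with $\sigma_k^2\le2\beta\tau_k$:
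\begin{align*}
\EE\tr\Sigma_{k+1}&\le(1-\alpha\eta)\,\EE\tr\Sigma_k-\frac\eta2\,\EE\tau_k+2\eta d\,,\\
w_{k+1}+2\eta\,\delta_{k+1}&\le(1-\alpha\eta)\,w_k+4\beta\eta^2\,\EE\tau_k\,.
\end{align*}
All terms are finite because the $w_k$ and $\delta_k$ are. For $\Phi_k\coloneqq w_k+8\beta\eta\,\EE\tr\Sigma_k$, the terms in $\EE\tau_k$ cancel:
\[
\Phi_{k+1}+2\eta\,\delta_{k+1}\le(1-\alpha\eta)\,\Phi_k+16\beta\eta^2d\,.
\]
Summing this inequality proves the first claim. Iterating it and using $w_N\le\Phi_N$ proves the second. \qed

\end{document}
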